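\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{combelow}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rmap}{\longrightarrow}

\begin{document}
\title{The characteristic numbers of a regular Poisson manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note asks whether the Jacobi identity restricts the rational homological invariants of a foliated manifold. We prove that every foliation of even dimension and even codimension at least four on a closed manifold is dominated, together with its Haefliger structure, by a flat bundle over a closed symplectic manifold. The fibre is a Poisson transversal whose class can be prescribed up to a multiple. We then show, in every rank and corank, that the twisted Chern, Pontryagin and Euler numbers of a foliation with almost symplectic leaves are proportional to those of a calibrated Poisson manifold. In even corank this extends to all secondary characteristic numbers. Finally, we determine which numbers come from symplectic fibrations.
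\end{abstract}

\maketitle
\tableofcontents

\subsection{Introduction}

A closed symplectic manifold carries more homology than an almost symplectic one is obliged to, because the powers of its symplectic class are non-zero. Frejlich and M\u{a}rcu\cb{t} \cite{FM} looked for the trace that this fact leaves in Poisson geometry. They found that compact Poisson transversals are homologically non-trivial in unimodular Poisson manifolds and in those with closed leaves, but not in general.

Behind this lies a basic question: what distinguishes, topologically, a closed regular Poisson manifold from a foliated manifold whose leaves are merely almost symplectic? In rank two there is no difference, and existence is settled by Thurston \cite{Th2}. On open manifolds, Fernandes and Frejlich \cite{FF} proved that the difference disappears after a homotopy. For a fixed foliation there are obstructions, due to Bertelson \cite{Be}. For closed manifolds in rank at least four we know of no general result in the literature. Even the five-sphere required a special construction, by Mitsumatsu \cite{Mi}.

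We answer the rational homological form of this question, completely in even corank and for all primary classes in odd corank. Every foliation of even dimension and even codimension $q\geq 4$ is dominated by a flat bundle over a closed symplectic manifold, compatibly with Haefliger structures (Theorem \ref{thm : domination}). Thus the construction used in \cite[Example 3]{FM} to produce one counterexample is universal. In all ranks and all positive coranks, calibrated Poisson manifolds realize every system of primary characteristic numbers that is allowed for foliations; in even corank they realize the secondary numbers too (Theorem \ref{thm : realization} and Corollary \ref{cor : numbers}). In particular, Bott's vanishing theorem has no Poisson strengthening (Corollary \ref{cor : no vanishing}). Theorem \ref{thm : fibrations} identifies the numbers of symplectic fibrations. We do not prove an $h$-principle on the given manifold; section \ref{sec : limits} says exactly what is missing.

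The model for Theorem \ref{thm : domination} is the symplectic domination theorem of Fine and Panov \cite{FP}, which concerns a single leaf and which we use. To apply it in the presence of holonomy, we first trade the foliation for a flat bundle. This relies on the work of Galatius and Randal-Williams \cite{GRW} and on the Mather--Thurston theorem. Combining these two results is an idea of Nariman \cite{Na}, who used it to compute stable homology of discrete diffeomorphism groups; see also \cite{KM} for surfaces. Our use of \cite{GRW} to produce bundles with closed fibres follows \cite{GRW2}. For a one-point target, Theorem \ref{thm : fibrations} is a symplectic counterpart of Ebert's results \cite{Eb} on generalized Miller--Morita--Mumford classes.

The three deep theorems that we quote are stated in the Appendix.

\subsection{The fundamental class of a regular Poisson manifold}\label{sec : class}

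Homology has rational coefficients unless stated otherwise. We fix $q\geq 1$ and write $m=2n+q$. Foliations are smooth, cooriented and of codimension $q$.

Let $B\Gamma$ be Haefliger's classifying space for such foliations, and let $\nu_q$ be its universal normal bundle. A \textbf{Haefliger structure} on a complex $Y$ is a map $\gamma:Y\to B\Gamma$, and $\gamma^*\nu_q$ is its normal bundle. A foliation $\F$ determines a Haefliger structure $\gamma_\F$ up to homotopy. By \cite{Th1},
\begin{equation}\label{eq : connectivity}
\textrm{the homotopy fibre of } B\Gamma\to BSO(q) \textrm{ is } (q+1)\textrm{-connected}.
\end{equation}

\begin{definition}
A \textbf{formal Poisson manifold} of rank $2n$ and corank $q$ is a closed $m$-manifold $M$, not necessarily connected, with a foliation $\F$ and a non-degenerate form $\sigma\in\Gamma(\wedge^2T^*\F)$. It is \textbf{Poisson} if $\sigma$ is closed along the leaves, and \textbf{calibrated} if $\sigma$ is the restriction of a closed two-form on $M$.
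\end{definition}

The form $\sigma$ and the coorientation orient $M$. Also, $\sigma$ makes $T\F$ a complex vector bundle, classified by a map $\tau:M\to BU(n)$. Given a map $f$ from $M$ to a connected complex $K$, we obtain the \textbf{fundamental class}
\[
(f,\tau,\gamma_\F)_*[M]\in H_m(K\times BU(n)\times B\Gamma).
\]
Knowing this class is the same as knowing all the \textbf{characteristic numbers}
\begin{equation}\label{eq : numbers}
\big\langle f^*(x)\cup P(c_1(T\F),\ldots,c_n(T\F))\cup\gamma_\F^*(u),\,[M]\big\rangle,
\end{equation}
where $x\in H^\bullet(K;\R)$, $P$ is a polynomial and $u\in H^\bullet(B\Gamma;\R)$. The classes $u$ include the Pontryagin and Euler classes of the normal bundle. They also include all secondary classes, such as that of Godbillon--Vey.

By the K\"unneth formula, the homology group above is the direct sum of the pieces
\[
H_{a,b,c}:=H_a(K)\otimes H_b(BU(n))\otimes H_c(B\Gamma),\qquad a+b+c=m.
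\]

\subsection{Examples of calibrated Poisson manifolds}\label{sec : examples}

Two constructions will suffice.

\begin{example}[Flat bundles]\label{ex : flat}
Let $\varrho:N\to (X,\omega)$ be a bundle with closed oriented $q$-dimensional fibre over a closed connected symplectic manifold. Suppose that it is flat, so that $N$ has a foliation $\F$ complementary to the fibres. Then $(N,\F,\varrho^*\omega|_{T\F})$ is a calibrated Poisson manifold. Each fibre is a compact Poisson transversal which meets all leaves. The normal bundle of $\F$ is the vertical tangent bundle $T_vN$.
\end{example}

\begin{example}[Surface bundles]\label{ex : surface}
Let $S\to V$ be a bundle of closed connected oriented surfaces over a closed manifold. Assume that $V$ is a point or that the fibres have genus at least two. Then $S$ has a closed two-form $\eta$ which is positive on the fibres \cite{Th3}.

Let $(Z,\F_Z)$ be a Poisson manifold of rank $2n-2$, calibrated by $\omega_Z$, and let $g:Z\to V$ be smooth. Consider the bundle $p:N=g^*S\to Z$, with the foliation $\F=p^{-1}(\F_Z)$. By compactness, the closed form $\eta+\lambda\,p^*\omega_Z$ is non-degenerate on $T\F$ for $\lambda\gg0$. So $N$ is a calibrated Poisson manifold of rank $2n$ and of the same corank as $Z$. Moreover,
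\begin{equation}\label{eq : surface}
T\F\simeq T_vN\oplus p^*T\F_Z\ \textrm{ as complex bundles},\qquad \gamma_\F\simeq\gamma_{\F_Z}\circ p.
\end{equation}
\end{example}

Calibrated structures are much more rigid than formal ones. For instance, $\mathbb{S}^3$ has foliations by surfaces, but by Novikov's theorem each of them has a compact leaf. That leaf is null-homologous, so no closed two-form is positive on it. Our results say that the numbers \eqref{eq : numbers} do not detect this rigidity.

\subsection{Bundles with a prescribed total class}\label{sec : bundles}

In this section $d\geq2$ is even, $Y$ is a finite connected complex, and $\xi$ is an oriented vector bundle of rank $d$ over $Y$. A \textbf{$\xi$-structure} on an oriented $d$-manifold $W$ is an orientation-preserving bundle map $\ell:TW\to\xi$. We write $\ell$ also for the underlying map $W\to Y$. On a fibre bundle, a $\xi$-structure means a bundle map from the vertical tangent bundle to $\xi$.

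\begin{definition}
The pair $(Y,\xi)$ is \textbf{admissible} if $d\geq4$, or if $d=2$ and the Euler class $e(\xi)$ takes the value $2$ on some map $\mathbb{S}^2\to Y$.
\end{definition}

\begin{lemma}\label{lem : closing}
Let $(Y,\xi)$ be admissible, and let $W$ be a compact connected $d$-manifold with non-empty boundary and a $\xi$-structure $\ell$. Then $W$ embeds in a closed connected manifold $Q$ over which $\ell$ extends. Moreover:
\begin{enumerate}
\item if $d=2$, we may take $Q$ of genus at least two;
\item if $d\geq4$, we may take $\ell_*[Q]$ to be a positive multiple of any given class $x\in H_d(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first solve the problem for stable $\xi$-structures, that is, for isomorphisms $TQ\oplus\R^r\simeq\ell^*\xi\oplus\R^r$. The double $Q=\partial(W\times[0,1])$ has such a structure. It extends that of $W$, and $\ell_*[Q]=0$. Stable structures pass to connected sums, which we always perform away from $W$.

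Closed $d$-manifolds with stable $\xi$-structure, up to bordism, form the group $\pi_0$ of the Thom spectrum of $-\xi$. Rationally this group is $H_d(Y)$. Hence, by a connected sum, we can make $\ell_*[Q]$ a positive multiple of $x$. If $d=2$ we add two handles instead.

It remains to destabilize relative to $W$. The space $SO/SO(d)$ is $(d-1)$-connected, and its $\pi_d\simeq\Z$ is generated by $SO(d+1)/SO(d)=\mathbb{S}^d$. Since $Q\setminus W$ is connected, there is a single obstruction in $H^d(Q,W;\Z)\simeq\Z$. Up to sign it is half of the even integer
\[
\delta=\chi(Q)-\langle e(\xi),\ell_*[Q]\rangle .
\]
A connected sum with $\mathbb{S}^1\times\mathbb{S}^{d-1}$, mapped to a point, lowers $\delta$ by two. If $d\geq4$, a connected sum with $\mathbb{S}^2\times\mathbb{S}^{d-2}$, mapped to a point, raises $\delta$ by two. Neither operation changes $\ell_*[Q]$.

If $d=2$, admissibility gives a sphere on which $e(\xi)=-2$. It has a stable $\xi$-structure, and a connected sum with it raises $\delta$ by two without changing the genus. So in all cases we can reach $\delta=0$.
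\end{proof}

\begin{lemma}\label{lem : bundles}
Let $(Y,\xi)$ be admissible, let $j\geq1$, and let $y\in H_{j+d}(Y)$. There is a smooth bundle $E\to V$ with a $\xi$-structure $\ell$, such that $\ell_*[E]$ is a positive multiple of $y$. Here $V$ is a closed connected oriented $j$-manifold, and the fibre $Q$ is closed and connected. We may assume that $Q$ satisfies (1) or (2) of Lemma \ref{lem : closing}.
\end{lemma}

\begin{proof}
Write $d=2k$, and let $MT\xi$ be the Thom spectrum of $-\xi$. Choose a compact $d$-manifold $W_0$ with non-empty boundary and a $\xi$-structure, such that $W_0\to Y$ is $k$-connected. One builds it from a disc by attaching finitely many handles of index $i\leq k$. The attaching spheres embed by general position. They can be framed compatibly with $\xi$ because $\pi_{i-1}SO(d-i)\to\pi_{i-1}SO(d)$ is onto.

Let $\mathcal{N}_0\to\mathcal{N}_1\to\cdots$ be the moduli spaces associated with $W_0$ in Theorem \ref{quoted : GRW}. For any path component $C$ of $\Omega^\infty MT\xi$, consider the homology suspension followed by the Thom isomorphism:
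\[
s:H_j(C)\rmap H_j(MT\xi)\simeq H_{j+d}(Y).
\]
This map is onto, because $\pi_j(C)\otimes\Q=\pi_j(MT\xi)\otimes\Q\to H_j(MT\xi)$ is an isomorphism. Since $j\geq1$, it is unchanged when $C$ is translated by a point of $\Omega^\infty MT\xi$.

By Theorem \ref{quoted : GRW}, $y$ is the image of a homology class of a path component of some $\mathcal{N}_i$. By Thom's theorem \cite{Thom}, a positive multiple of this class is represented by a map $V\to\mathcal{N}_i$, with $V$ closed, connected and oriented. This map classifies a smooth bundle over $V$ with a $\xi$-structure and with compact connected fibre $W$. The boundary of the bundle is $V\times\partial W$, and there the structure does not depend on the point of $V$.

Apply Lemma \ref{lem : closing} to one fibre, and glue $V\times\overline{Q\setminus W}$ to the bundle. We obtain a $Q$-bundle $E\to V$ with a $\xi$-structure. Its Pontryagin--Thom map $V\to\Omega^\infty MT\xi$ is a translate of the previous one. For a bundle with closed fibres, $s$ sends the image of $[V]$ under this map to $\ell_*[E]$. Hence $\ell_*[E]$ is a positive multiple of $y$.
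\end{proof}

\subsection{Domination by flat bundles}\label{sec : domination}

The next step makes a bundle flat and its base symplectic, while keeping track of a Haefliger structure on the total space.

\begin{lemma}\label{lem : flatten}
Let $\gamma$ be a Haefliger structure on a complex $Y$, with normal bundle $\nu$. Let $E\to V$ be a bundle with closed connected $q$-dimensional fibre $Q$ and a $\nu$-structure $\ell$. Assume that $V$ is closed, connected, oriented and of dimension $2n\geq2$. Then there are a flat $Q$-bundle $(N,\F)$ over a closed connected symplectic $2n$-manifold and a map $f:N\to Y$, such that
\[
\gamma\circ f\simeq\gamma_\F,\qquad f_*[Q]=\ell_*[Q],\qquad f_*[N]=r\,\ell_*[E]\ \textrm{ for some } r>0.
\]
\end{lemma}

\begin{proof}
Let $G=\mathrm{Diff}^+(Q)$, and let $G^\delta$ be the same group with the discrete topology. Let $\M(Y)$ be the homotopy quotient by $G$ of the space of $\nu$-structures on $Q$. It classifies $Q$-bundles with a $\nu$-structure. Define $\M(B\Gamma)$ in the same way, using $\nu_q$, and form the homotopy pullback
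\[
\begin{array}{ccc}
\M^\delta(Y)&\rmap&BG^\delta\\
\big\downarrow&&\big\downarrow\\
\M(Y)&\rmap&\M(B\Gamma).
\end{array}
\]
A map from a manifold to $\M^\delta(Y)$ gives a flat $Q$-bundle $(N,\F)$, a map $f:N\to Y$, and a homotopy $\gamma\circ f\simeq\gamma_\F$.

We claim that the right vertical map has acyclic homotopy fibre. It is a map over $BG$. By Theorem \ref{quoted : MT}, it induces an integral homology isomorphism between the homotopy fibres over $BG$. The homotopy fibre of $\M(B\Gamma)\to BG$ is the space of lifts of $Q\to BSO(q)$ to $B\Gamma$. This space is simply connected, by \eqref{eq : connectivity} and because $\dim Q=q$. A homology isomorphism into a simply connected space has acyclic homotopy fibre, and the claim follows.

The left vertical map has the same homotopy fibres. It therefore induces a bijection on path components and an isomorphism in homology.

The bundle $E$ defines a class $[V]\in H_{2n}(\M(Y))$, which we lift to a path component of $\M^\delta(Y)$. By Thom's theorem, a positive multiple of the lift is represented by a closed connected oriented manifold. By Theorem \ref{quoted : FP}, a further positive multiple is represented by a closed connected symplectic manifold $X$. Let $N\to X$ be the resulting flat bundle, with its map $f$.

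Let $\mathcal{E}\to\M(Y)$ be the universal bundle. The classes $\ell_*[E]$ and $f_*[N]$ are the images of $[V]$ and $[X]$ under the Gysin map followed by evaluation:
\[
H_{2n}(\M(Y))\rmap H_{2n+q}(\mathcal{E})\rmap H_{2n+q}(Y).
\]
Hence $f_*[N]=r\,\ell_*[E]$ with $r>0$. Finally, $V$ and $X$ map to the same path component of $\M(Y)$, so $f_*[Q]=\ell_*[Q]$.
\end{proof}

The two previous lemmas give:

\begin{proposition}\label{pro : flat}
Let $Y$ be a finite connected complex with a Haefliger structure $\gamma$ whose normal bundle is $\nu$, and let $n\geq1$. Each of the following classes has a positive multiple of the form $f_*[N]$, where $(N,\F)$ is a flat bundle over a closed symplectic $2n$-manifold and $\gamma\circ f\simeq\gamma_\F$:
\begin{enumerate}
\item[(a)] every class in $H_m(Y)$, if $q$ is even and $(Y,\nu)$ is admissible;
\item[(b)] every class $y\times[\mathbb{S}^1]\in H_m(Y\times\mathbb{S}^1)$, if $q$ is odd and $\gamma$ is pulled back to $Y\times\mathbb{S}^1$.
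\end{enumerate}
\end{proposition}

\begin{proof}
For (a), apply Lemma \ref{lem : bundles} with $\xi=\nu$ and $j=2n$, and then Lemma \ref{lem : flatten}.

For (b), assume first that $q\geq3$. Let $Y'\to Y$ be the sphere bundle of $\nu$. On $Y'$ we have $\nu=\xi\oplus\R$, where $\xi$ restricts to the tangent bundle of each fibre $\mathbb{S}^{q-1}$. So $(Y',\xi)$ is admissible. The rank of $\nu$ is odd, so its rational Euler class vanishes, and $y$ lifts to $H_{2n+q-1}(Y')$. Lemma \ref{lem : bundles} represents a positive multiple of the lift by a bundle $E\to V$ with a $\xi$-structure, where $\dim V=2n$.

If $q=1$, we represent a positive multiple of $y$ by a closed connected manifold $E=V$, regarded as a bundle with fibre a point.

In both cases $E\times\mathbb{S}^1\to V$ has a $\nu$-structure over $Y\times\mathbb{S}^1$, and represents a positive multiple of $y\times[\mathbb{S}^1]$. Lemma \ref{lem : flatten} completes the proof.
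\end{proof}

\begin{theorem}\label{thm : domination}
Let $M$ be a closed connected oriented manifold, with a foliation $\F$ of dimension $2n\geq2$ and even codimension $q\geq4$. Let $x\in H_q(M)$. There exist a closed connected calibrated Poisson manifold $(N,\F_N)$ of rank $2n$ and corank $q$, a map $f:N\to M$ and a connected compact Poisson transversal $Q\subset N$ of dimension $q$, such that:
\begin{enumerate}
\item $f$ has positive degree;
\item $\gamma_{\F_N}\simeq\gamma_\F\circ f$;
\item $Q$ meets every leaf, and $f_*[Q]$ is a positive multiple of $x$.
\end{enumerate}
In fact, $N$ is a flat bundle over a closed symplectic manifold, and $Q$ is a fibre.

For $q=2$, (1) and (2) can still be achieved, provided the Euler class of the normal bundle takes the value $2$ on some sphere.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem : bundles} to $Y=M$, to the normal bundle of $\F$ and to $y=[M]$. If $q\geq4$, choose the fibre as in Lemma \ref{lem : closing} (2). Then apply Lemma \ref{lem : flatten} with $\gamma=\gamma_\F$, and give $N$ the Poisson structure of Example \ref{ex : flat}.
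\end{proof}

Note that the leaves of $\F$ need not be almost symplectic.

\subsection{Realization of characteristic numbers}\label{sec : realization}

In a flat bundle, $T\F$ is pulled back from the $2n$-dimensional base. Polynomials in its Chern classes therefore vanish above degree $2n$. This fails for Poisson manifolds in general: the vertical bundle of the twistor fibration $\mathbb{CP}^3\to\mathbb{S}^4$ has $c_1^3\neq0$. We recover the missing numbers from surface bundles.

For a connected complex $K$, define
\[
\HH_n(K):=\begin{cases}
H_m(K\times BU(n)\times B\Gamma)&\textrm{if } q\textrm{ is even},\\[2pt]
H_m(K\times BU(n)\times B\Gamma)\big/\bigoplus_{c\ \mathrm{odd}}H_{a,b,c}&\textrm{if } q\textrm{ is odd}.
\end{cases}
\]
We call an element of $\HH_n(K)$ \textbf{realizable} if a positive multiple of it is the fundamental class of a calibrated Poisson manifold with a map to $K$. By taking disjoint unions, we see that realizable elements are closed under sums and under multiplication by positive rationals.

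\begin{theorem}\label{thm : realization}
For all $n\geq0$, all $q\geq1$ and every connected complex $K$, every element of $\HH_n(K)$ is realizable.
\end{theorem}

\begin{proof}
We use induction on $n$, for all $K$ simultaneously.

\emph{Step 0: rank zero.} Here a Poisson manifold is a closed oriented $q$-manifold, foliated by points. By \eqref{eq : connectivity}, we may replace $B\Gamma$ by $BSO(q)$.

The group $H_q(K\times BSO)$ is the rational oriented bordism group $\Omega_q^{SO}(K)\otimes\Q$. So each of its elements has a positive multiple represented by a manifold. If $q$ is odd, this group equals $H_q(K\times BSO(q))$, and we are done.

If $q$ is even, there is one further number, the Euler characteristic. We adjust it by adding copies of $\mathbb{S}^q$ and of $\Sigma\times\mathbb{S}^{q-2}$, mapped to a point of $K$, where $\Sigma$ is a surface of genus two. (For $q=2$, use $\Sigma$ itself.) These manifolds bound, and their Euler characteristics have opposite signs.

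\smallskip
From now on $n\geq1$. Let $A\subset\HH_n(K)$ be the subspace spanned by the pieces $H_{a,b,c}$ with $a\geq2$ or $b>0$.

\emph{Step 1: all elements of $A$ are realizable.} Let $\beta_i$ generate $H_{2i}(BU(1))$. Under the Whitney sum, the monomials $\beta_{i_1}\cdots\beta_{i_n}$ span $H_\bullet(BU(n))$. A monomial of positive degree has a factor of degree at least two. Hence every element of $A$ is a sum of images, under the Whitney sum, of classes
\[
y\times z,\qquad y\in H_{j+2}(K\times BU(1)),\quad z\in H_{m-j-2}(BU(n-1)\times B\Gamma),\quad j\geq0.
\]
It suffices to realize one such image.

We first represent a positive multiple of $y$ by a surface bundle $S\to V$ as in Example \ref{ex : surface}. The bundle is to come with a map $S\to K\times BU(1)$ whose second component classifies $T_vS$.

If $j\geq1$, choose a finite connected subcomplex of $K\times BU(1)$ which carries $y$ and contains a sphere with first Chern number $2$. With the universal line bundle it forms an admissible pair. Lemma \ref{lem : bundles} then gives $S\to V$, with $V$ connected and with fibres of genus at least two.

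If $j=0$, Step 0 in dimension two writes a positive multiple of $y$ as a sum of classes of closed connected surfaces. We treat these one at a time, with $V$ a point.

The class $[V]\times z$ has degree $2(n-1)+q$. By the inductive hypothesis for the target $V$, there are a calibrated Poisson manifold $Z$ of rank $2n-2$ and a smooth map $g:Z\to V$ whose fundamental class in $\HH_{n-1}(V)$ is a positive multiple of $[V]\times z$. Give $N=g^*S$ the calibrated Poisson structure of Example \ref{ex : surface}, and map it to $K$ through $S$.

Gysin maps commute with pullback of bundles. So the image of $[N]$ in the homology of $S\times BU(n-1)\times B\Gamma$ is obtained from the class of $Z$ by applying the Gysin map $H_\bullet(V)\to H_{\bullet+2}(S)$ to the first factor. This map sends $[V]$ to $[S]$, and it does not affect the degree in $B\Gamma$. By \eqref{eq : surface}, the fundamental class of $N$ in $\HH_n(K)$ is therefore a positive multiple of the image of $y\times z$.

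\emph{Step 2: the quotient by $A$.} Since $A$ is a linear subspace of realizable elements, it remains to realize each element of $\HH_n(K)$ modulo $A$. The quotient is spanned by $H_{0,0,m}$ and $H_{1,0,m-1}$.

Let $q$ be even. Then an element of the quotient comes from a class in $H_m(K\times B\Gamma)$. Choose a finite connected subcomplex $Y\subset K\times B\Gamma$ which carries this class. If $q=2$, include in $Y$ the image of $\mathbb{S}^2$ with its foliation by points, so that $(Y,\nu_q)$ is admissible. Proposition \ref{pro : flat} (a) gives a flat bundle whose fundamental class has the required components with $b=0$, up to a positive factor. Its other components lie in $A$.

Let $q$ be odd. Then $m$ is odd, so $H_{0,0,m}$ has been divided out in $\HH_n(K)$. Every element of $H_{1,0,m-1}$ is a sum of products of the class of a loop in $K$ with a class $y\in H_{m-1}(B\Gamma)$. Apply Proposition \ref{pro : flat} (b) to a finite connected subcomplex $Y\subset B\Gamma$ which carries $y$, and map $Y\times\mathbb{S}^1$ to $K$ by the loop. This realizes each product modulo $A$.
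\end{proof}

Taking for $K$ the given manifold, we obtain:

\begin{corollary}\label{cor : numbers}
Let $(M,\F,\sigma)$ be a connected formal Poisson manifold of any rank and of corank $q\geq1$. There are a closed calibrated Poisson manifold $(N,\F_N)$ of the same rank and corank, and a map $f:N\to M$ of degree $r>0$, such that
\[
\big\langle f^*(x)\,P(c(T\F_N))\,\gamma_{\F_N}^*(u),[N]\big\rangle
=r\,\big\langle x\,P(c(T\F))\,\gamma_\F^*(u),[M]\big\rangle
\]
for all $x\in H^\bullet(M;\R)$, all polynomials $P$ and all $u\in H^\bullet(B\Gamma;\R)$. If $q$ is odd, $u$ is required to have even degree. This includes all polynomials in the Pontryagin classes of the normal bundle.
\end{corollary}

Thus no equation or inequality between these numbers, invariant under positive scaling, can separate formal Poisson manifolds from Poisson ones. The same goes for relations between the classes themselves:

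\begin{corollary}\label{cor : no vanishing}
Let $w\in H^k(BU(n)\times B\Gamma;\R)$ be non-zero, with $k\leq 2n+q$. If $q$ is odd, assume that $w$ involves only classes of even degree of $B\Gamma$. Then $w$ is non-zero on some closed calibrated Poisson manifold of rank $2n$ and corank $q$.
\end{corollary}

\begin{proof}
Choose a rational homology class $z$ with $\langle w,z\rangle\neq0$. Let $K$ be the torus of dimension $m-k$, and realize $[K]\times z$ by Theorem \ref{thm : realization}. The product of $w$ with the top class of $K$ has a non-zero integral over the resulting manifold.
\end{proof}

\subsection{Symplectic fibrations}\label{sec : fibrations}

Call a Poisson manifold a \textbf{symplectic fibration} if its leaves are the fibres of a bundle over a closed oriented $q$-manifold. These Poisson manifolds are unimodular and have closed leaves, so they belong to both of the main classes studied in \cite{FM}. They satisfy one evident constraint, and it is the only one.

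\begin{theorem}\label{thm : fibrations}
Let $q\geq1$, and let $K$ be a connected complex. A class in $H_m(K\times BU(n)\times B\Gamma)$ has a positive multiple which is the fundamental class of a symplectic fibration if and only if its components $H_{a,b,c}$ with $c>q$ vanish. The fibration can be taken to be calibrated.
\end{theorem}

\begin{proof}
The Haefliger structure of a fibration factors through its base, which has dimension $q$. This proves necessity.

For sufficiency we repeat the induction in the proof of Theorem \ref{thm : realization}. We now work in the subspace $\bigoplus_{c\leq q}H_{a,b,c}$, for either parity of $q$. Step 0 produces $q$-manifolds, which are fibrations over themselves.

Let $n\geq1$. If $c\leq q$, then $a+b\geq2n\geq2$, so that $a\geq2$ or $b>0$. Hence only Step 1 is needed, and the classes $z$ occurring in it have degree at most $q$ in $B\Gamma$. Finally, if $Z$ is a symplectic fibration, then so is the manifold $g^*S$ of Example \ref{ex : surface}.
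\end{proof}

\subsection{The limits of these results}\label{sec : limits}

The strongest conceivable statement is that every formal Poisson structure of positive corank on a closed manifold is homotopic to a Poisson structure on that same manifold. We have not proved this. Our theorems replace the manifold by one which dominates it, with no control on the degree. In Theorems \ref{thm : realization} and \ref{thm : fibrations} the new manifold may be disconnected. We match the characteristic numbers of the tangent bundle of the leaves, but not the bundle itself. In odd corank, Theorem \ref{thm : realization} leaves out the classes of odd degree of $B\Gamma$. What we have shown is that an obstruction, if there is one, is not visible in any of the numbers covered by Corollary \ref{cor : numbers}.

The extra hypothesis in corank two in Theorem \ref{thm : domination} cannot simply be dropped, as long as $N$ is to be a flat bundle:

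\begin{example}
Let $M$ be a product of two closed oriented hyperbolic three-manifolds. It is parallelizable, so by \cite{Th2} it has a codimension-two foliation $\F$ with trivial normal bundle. Let $N$ be a flat surface bundle, and let $f:N\to M$ satisfy $\gamma_{\F_N}\simeq\gamma_\F\circ f$. Then $T_vN$ is trivial, so the fibres are tori and $N$ has zero simplicial volume. The simplicial volume of $M$ is positive \cite{Gr}. Hence $f$ has degree zero.

Corollary \ref{cor : numbers} still applies to $\F$, with any leafwise almost symplectic form. It asks for equal numbers, and not for homotopic Haefliger structures.
\end{example}

\subsection*{Appendix: The quoted theorems}

Let $(Y,\xi)$ be as in section \ref{sec : bundles}, with $d=2k>0$. Let $W_0$ be a compact $d$-manifold with non-empty boundary and a $\xi$-structure, such that $W_0\to Y$ is $k$-connected. Obtain $W_{i+1}$ from $W_i$ by attaching a collar and taking the boundary connected sum with $\mathbb{S}^k\times\mathbb{S}^k$ minus a disc. The new summand carries a $\xi$-structure which is admissible in the sense of \cite{GRW}; such structures always exist.

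Let $\mathcal{N}_i$ be the moduli space of compact $d$-manifolds $W$ with a $\xi$-structure, which agree with $W_i$ near the boundary, and for which $W\to Y$ is $k$-connected. The following is a special case of \cite[Theorem 1.5]{GRW}. For surfaces it goes back to \cite{MW,CM}.

\begin{quoted}[Galatius--Randal-Williams]\label{quoted : GRW}
The parametrized Pontryagin--Thom map
\[
\mathrm{hocolim}_i\,\mathcal{N}_i\rmap\Omega^\infty MT\xi
\]
is acyclic. In particular, it induces a bijection on path components and an isomorphism in homology.
\end{quoted}

Next, let $Q$ be a closed connected oriented $q$-manifold, and let $G$ and $\M(B\Gamma)$ be as in the proof of Lemma \ref{lem : flatten}. The horizontal foliation of a flat $Q$-bundle defines a map $BG^\delta\to\M(B\Gamma)$ over $BG$. The next result is due to Mather \cite{Ma} for $q=1$ and to Thurston \cite{Th1} in general. For its formulation over $BG$, see \cite[Section 1.2.2]{Na}; for a geometric proof, see \cite{Me}.

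\begin{quoted}[Mather--Thurston]\label{quoted : MT}
The map $BG^\delta\to\M(B\Gamma)$ induces an isomorphism in integral homology between the homotopy fibres over $BG$.
\end{quoted}

The last result is the main theorem of \cite{FP}.

\begin{quoted}[Fine--Panov]\label{quoted : FP}
Every closed connected oriented manifold of even dimension receives a map of positive degree from a closed symplectic manifold of the same dimension.
\end{quoted}

By passing to a component, we may assume that the symplectic manifold is connected.

\end{document}
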